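\documentclass[a4paper,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{{\bf D}}
\newcommand{\p}{{\bf p}}
\newcommand{\x}{{\bf x}}

\begin{document}
\title{Dipolar droplets of unbounded size in microwave-shielded molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$ microwave-shielded bosonic molecules in free space reach their lowest energy by forming one self-bound droplet, which contains all but at most $N^{o(1)}$ of them. Fission into two large fragments therefore costs energy, and bound states of arbitrarily many molecules exist even when two molecules do not bind. The proof treats the full many-body Hamiltonian without any assumption of diluteness, for shielding strengths up to 38 times the largest one tabulated in the first quantum Monte Carlo study of these droplets.
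\end{abstract}

\maketitle

\textit{Introduction.} Self-bound droplets are well established in gases of magnetic atoms~\cite{Chomaz}. Following the condensation of polar molecules~\cite{Bigagli}, they have also been observed in molecular gases~\cite{Zhang,Jung}. There, the repulsive core that protects the molecules from loss can be comparable in size to their spacing, and theory has to start from the many-body Hamiltonian.

For a single circularly polarized microwave field, Langen \textit{et al.}~\cite{Langen} found droplets of up to several hundred molecules by quantum Monte Carlo simulation, at five interaction strengths without a two-body bound state. Jin \textit{et al.}~\cite{Jin} obtained self-bound states variationally in a quasi-two-dimensional geometry. Ciardi \textit{et al.}~\cite{Ciardi} later found binding at weaker interactions than previously estimated, as well as membranes and monolayer crystals, and neural quantum states have resolved the structure of droplets of up to 40 molecules~\cite{Freitas}. An infinite self-bound layer has been studied in the hypernetted-chain approximation~\cite{Polterauer}.

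These calculations do not decide whether the molecules stay together as their number grows without bound. A negative energy is not sufficient, because the system could prefer many separate clusters of an optimal size. Fragmented configurations do occur in simulations, where they relax too slowly to be followed~\cite{Langen}. The closest rigorous result that we know is due to Seiringer~\cite{Seiringer}, who showed for short-range forces that a negative scattering length implies a bound state for \emph{some} number of bosons. It does not address whether this bound state can grow.

Here, we answer the question for the Hamiltonian of Ref.~\cite{Langen}. In an explicit parameter range, we prove that one bound state takes up a fraction of the molecules that tends to one as $N\to\infty$. The central observation is that any two groups of these molecules attract each other on average, whatever their sizes and shapes.

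\textit{Molecular interactions.} We use the effective potential of Deng \textit{et al.}~\cite{Deng}. Lengths are measured in units of $r_0=mC_3/\hbar^2$ and energies in units of $\hbar^2/mr_0^2$, where $m$ is the molecular mass and $C_3$ the dipolar coefficient. The Hamiltonian is then
\begin{equation}
H_N=-\frac12\sum_{i=1}^N\nabla_i^2+\sum_{i<j}V({\bf r}_{ij}),\qquad
V({\bf r})=C_6\frac{1-\cos^4\theta}{r^6}+\frac{3\cos^2\theta-1}{r^3},
\label{H}
\end{equation}
with $\theta$ the angle to the $z$ axis. The only parameter is the shielding strength $C_6$, and we assume throughout that
\begin{equation}
0<C_6\le0.36 .
\label{range}
\end{equation}
For NaK at the Rabi frequency $2\pi\times10\,$MHz of Ref.~\cite{Langen}, the relative detuning $\delta_r$ gives $C_6\simeq0.886\times10^{-3}(1+\delta_r^2)^{5/2}$. Table~\ref{tab} compares our range with earlier work. Two molecules bind only for $C_6\lesssim0.53\times10^{-3}$~\cite{Langen}.

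\begin{table}[b]
\tabcolsep=3mm
\begin{tabular}{|l|c|c|l|}
\hline
Approach & largest $C_6$ & $\delta_r$ & System\\ \hline
Monte Carlo, Table I of Ref.~\cite{Langen} & 0.0093 & 1.25 & up to several hundred molecules\\
Hypernetted chain~\cite{Polterauer} & 0.028 & 1.7 & one infinite layer, shape assumed\\
This work & 0.36 & 3.1 & exact ground state, all large $N$\\ \hline
\end{tabular}
\caption{Shielding strengths up to which self-binding is obtained. The corresponding detunings refer to NaK and are rounded down in the last two rows.}
\label{tab}
\end{table}

The potential is bounded below, and we define $H_N$ by its quadratic form. Let $E_N$ be the bottom of its spectrum, so that $E_1=0$. Trial states need not be symmetric: replacing $\Psi$ by the root mean square of its permutations preserves the norm and the potential energy and does not raise the kinetic energy. Moving two groups far apart shows that $E_{k+l}\le E_k+E_l$.

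We call a number $n\ge2$ \emph{bound} if
\begin{equation}
E_n<E_k+E_{n-k}\quad\text{for all }0<k<n .
\end{equation}
By the Hunziker--van Winter--Zhislin theorem, the essential spectrum in the center-of-mass frame starts at $\min_k(E_k+E_{n-k})$. Its geometric proof~\cite{CFKS} uses localization, local compactness and the decay of $V$, and is unaffected by the positive singularity at the origin. A bound $n$ thus has a normalizable ground state below every breakup threshold, which is what we mean by a droplet.

If $N$ is not bound, it can be split at no cost in energy. Repeating this gives an \emph{optimal decomposition}
\begin{equation}
N=n_1+n_2+\dots,\qquad E_N=E_{n_1}+E_{n_2}+\dots,\qquad n_1\ge n_2\ge\dots,
\label{decomp}
\end{equation}
in which each fragment is a droplet or a single molecule. If $N$ is bound, there is only one fragment. Below, $c$ and $C$ denote positive constants that depend only on $C_6$ and may change from line to line, and $\ell_n=2+\ln n$.

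\textit{Trial states.} Consider two groups of molecules, $A$ and $B$, in arbitrary configurations. We label the pairs with one molecule in each group by $\alpha$. When $A$ is displaced rigidly by $\D$, the pair vectors take the form ${\bf r}_\alpha=\D-\p_\alpha$ with fixed points $\p_\alpha$. We define
\begin{equation}
W=\sum_\alpha V({\bf r}_\alpha),\qquad U=\sum_\alpha\frac1{|{\bf r}_\alpha|}.
\end{equation}
Away from its poles, the auxiliary Coulomb potential $U$ is harmonic in $\D$. The dipolar part of $W$ equals $\partial_z^2U=-\nabla_\perp^2U$, where $\nabla_\perp$ acts in the $xy$ plane. We correlate the two groups by a single function of $U$,
\begin{equation}
F=f(U),\qquad f=\min(1,h),\qquad h(u)=\sqrt s\,(1-2u/7)_+^2 .
\label{F}
\end{equation}
Here $(\cdot)_+$ is the positive part, and $s>1$ is a constant close to one that is fixed in the Appendix. The factor $F$ vanishes whenever some $|{\bf r}_\alpha|\le2/7$.

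An anti-dipolar interaction is attractive in flat geometries~\cite{Lahaye}. We therefore average over $\D$ with a weight $g^2$ of thickness $\lambda\ge1$ and width $\Lambda=t\lambda$, where $t\ge1$:
\begin{equation}
g(\D)^2=e^{-Q}\quad\text{or}\quad e^{-\sqrt{1+Q}},\qquad Q=\frac{D_x^2+D_y^2}{\Lambda^2}+\frac{D_z^2}{\lambda^2}.
\label{g}
\end{equation}

\begin{lemma}[Any two groups attract]
For either weight and all configurations of $A$ and $B$,
\begin{equation}
\int\Big[\frac s2\sum_k|\nabla_kF|^2+WF^2\Big]g^2\,d\D\le-c\sum_\alpha g(\p_\alpha)^2+C\lambda T(1+t^5T),\qquad T=\sum_\alpha\frac1{\Lambda+|\p_\alpha|},
\label{L1}
\end{equation}
where $k$ runs over all molecules in both groups.
\end{lemma}

For a large, flat weight the last term is negligible. In units of $4\pi$ per pair and for $s\to1$, the kinetic energy is at most $8/21$ and the shielding energy at most $49C_6/150$. The dipolar energy is at most $-1/2$, however the molecules are arranged. The range~(\ref{range}) comes from the resulting condition
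\begin{equation}
\frac8{21}+\frac{49}{150}C_6<\frac12 .
\label{cond}
\end{equation}

\textit{Results.} Our main result is the following.

\begin{theorem}
Let $0<C_6\le0.36$. There is a constant $C$ such that, with
\begin{equation}
\Gamma_N=\exp\big(C\sqrt{\ell_N}\,\ln\ell_N\big)=N^{o(1)},
\end{equation}
the following holds for every $N$.

(a) In every optimal decomposition, the largest fragment contains at least $N-\Gamma_N$ molecules.

(b) $E_N<E_k+E_{N-k}$ whenever $\Gamma_N<k<N-\Gamma_N$.

(c) The limit $e_\infty=\lim_{n\to\infty}E_n/n$ exists, with $-200/C_6\le e_\infty<0$ and $E_N/N>e_\infty$.
\end{theorem}

By (a), every interval $[N-\Gamma_N,N]$ with large $N$ contains the particle number of a droplet, so there is no maximum droplet size. By (b), a state of two or more large droplets that have drifted apart never has the lowest energy. This supports, for large $N$, the interpretation of the droplet assemblies of Ref.~\cite{Langen} as metastable. By (c), the binding energy per molecule saturates, but no finite cluster reaches the saturation value. Self-binding also persists far beyond $C_6\approx0.028$, where the thin-layer ansatz of Ref.~\cite{Polterauer} ceases to give a negative energy.

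The proof rests on three consequences of Lemma~1. All four lemmas are proved in the Appendix. Let $E_k(R)$ be the lowest internal energy of $k$ molecules among wave functions that vanish when the diameter of the configuration exceeds $R$. A dilute, flat cloud of such clusters always gains energy.

\begin{lemma}[Many small clusters bind]
There is a constant $R_0$ such that, for all $k\ge1$ and $R\ge\max(R_0,k^3)$, some integer $2\le J\le R^3$ satisfies
\begin{equation}
\frac{E_{Jk}}{J}\le E_k(R)-\frac{c}{k^4\ln R}.
\end{equation}
\end{lemma}

A state of low energy therefore cannot contain many small, isolated clusters. To quantify this, let $N_i(\lambda)$ be the number of molecules within a distance $\lambda$ of molecule $i$, including $i$ itself. For a state of $n$ molecules we define its \emph{sparseness} as
\begin{equation}
\mu(\lambda)=\Big\langle\frac1n\sum_{i=1}^n\frac1{N_i(\lambda)}\Big\rangle .
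\end{equation}

\begin{lemma}[Low-energy states are not sparse]
Every normalized state of $n$ molecules with energy at most $E_n+1$ satisfies
\begin{equation}
\mu(\lambda)\le C\ell_n^3\,\lambda^{-2/5}\quad\text{for }1\le\lambda\le n^{1/8}.
\label{L3}
\end{equation}
\end{lemma}

On the other hand, two lumps of $k$ molecules have masses $k$ and a dipolar coupling $k^2$. Their dipolar length is $k^3$, so one expects them to bind unless their size $\lambda$ is at least of that order. The last lemma makes this precise without any assumption on their structure.

\begin{lemma}[Droplets that do not bind are sparse]
Let each of $n\ge n'$ be bound or equal to one, and suppose that $E_{n+n'}=E_n+E_{n'}$. Then their ground states $A$ and $B$ satisfy
\begin{equation}
\mu_A(\lambda)+\mu_B(\lambda)\ge\exp\big(-C\sqrt{\ell_n}\,\ln\ell_n\big)\,\lambda^{-1/3}\quad\text{for all }\lambda\ge1 .
\label{L4}
\end{equation}
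\end{lemma}

The theorem follows because $2/5>1/3$.

\begin{proof}[Proof of the theorem]
Consider an optimal decomposition with at least two fragments. By subadditivity, every subcollection of fragments is itself optimal. In particular, $E_{n_1+n_2}=E_{n_1}+E_{n_2}$. We apply Eq.~(\ref{L3}) to these two fragments and Eq.~(\ref{L4}) to the pair, all at $\lambda=n_2^{1/8}$. This gives
\begin{equation}
n_2^{1/120}\le C\ell_N^3\exp\big(C\sqrt{\ell_N}\,\ln\ell_N\big).
\label{n2}
\end{equation}
The fragments other than the first form an optimal decomposition of $L=N-n_1$. Approximating each by a compactly supported state and placing them far apart, we obtain a state with energy at most $E_L+1$ in which $N_i(L^{1/8})\le n_2$ for all $i$. Lemma~3 then gives $1/n_2\le C\ell_N^3L^{-1/20}$. Together with Eq.~(\ref{n2}), this proves (a).

If $E_N=E_k+E_{N-k}$, optimal decompositions of the two parts combine into one of $N$. The part that does not contain the largest fragment has at most $\Gamma_N$ molecules, which proves (b).

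Subadditivity implies that $E_n/n$ converges to its infimum $e_\infty$, and the bound $E_n\ge-200n/C_6$ is derived in the Appendix. For fixed $N$ and large $j$, part (b) gives $2jNe_\infty\le E_{2jN}<2E_{jN}\le2jE_N$. Hence $e_\infty<E_N/N$, and $N=1$ gives $e_\infty<0$.
\end{proof}

\textit{Conclusion.} We have shown that the droplets of the Hamiltonian~(\ref{H}) continue to arbitrarily large sizes, and that one droplet contains almost all the molecules of a large system. The argument does not depend on whether this droplet is a liquid, a membrane or a crystal. It therefore covers both the regime without a dimer and the strongly coupled regime of Refs.~\cite{Ciardi,Freitas}.

The result is asymptotic. We have not evaluated the constant in $\Gamma_N$, and simulations remain the source for critical particle numbers. The theorem also leaves room for a few molecules outside the droplet. We expect that every sufficiently large $N$ is bound, but have not proved it. Finally, $C_6\le0.36$ is a sufficient condition and is not meant as an estimate of the point where self-binding ends.

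\appendix*
\section{Energy bounds for the molecular potential}

\textit{Stability.} We compare $V$ with a smeared potential of positive type, a classical method~\cite{Ruelle}. Let $\chi$ be the convolution of the uniform probability density on a ball of radius $a/2$ with itself. It is supported in $r\le a$, obeys $\chi\le\chi(0)=6/\pi a^3$, and has $\hat\chi\ge0$. If $m(r)\le1$ is its mass within radius $r$, Newton's theorem gives
\begin{equation}
V_a:=-\nabla_\perp^2\big(\chi*r^{-1}\big)=4\pi\chi\sin^2\theta+m(r)\frac{3\cos^2\theta-1}{r^3}.
\end{equation}
Its Fourier transform $4\pi\hat\chi\,k_\perp^2/k^2$ is nonnegative, and $V_a(0)=16/a^3$. For $r\ge a$ we have $V\ge V_a$. For $r<a$, the inequality $3\cos^2\theta-1\ge-\sin^2\theta$ gives $V-V_a\ge\sin^2\theta\,(C_6/r^6-25/r^3)$, which is nonnegative if $a^3=C_6/25$. Therefore $\sum_{i<j}V({\bf r}_{ij})\ge-NV_a(0)/2=-200N/C_6$.

\textit{Proof of Lemma 1.} In this proof, gradients without a particle index, integrals and $L^2$ norms refer to $\D$. We write $S=\sum_\alpha g(\p_\alpha)^2$ and $\mathcal R=\lambda t^5T^2$.

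We first collect the error estimates. Each derivative of $g$ gives at most a factor $C/\lambda$, and each in-plane derivative a factor $C/\Lambda$. All derivatives decay faster than any power of $|\D|/\Lambda$ and of $|D_z|/\lambda$. The function $y=(1+|\D|/\Lambda)^{-4}/|\D-\p|$ satisfies
\[
\|y\|\le\frac{C\Lambda^{3/2}}{\Lambda+|\p|},\qquad \sup_{D_z}\int y\,dD_x\,dD_y\le\frac{C\Lambda^2}{\Lambda+|\p|}.
\]
To see this, scale to $\Lambda=1$ and, for $|\p|>1$, treat the region $|\D-\p|<|\p|/2$ separately. Summing over the poles with the triangle inequality, we obtain
\begin{equation}
\int U|\nabla_\perp^2g^2|\le C\lambda T,\qquad
\int U^2\big(|\nabla^2g^2|+|\nabla g|^2+|\D|^2|\nabla^2g|^2\big)\le C\mathcal R .
\label{err}
\end{equation}

Next, let $\omega\ge0$ be bounded and supported in $[0,7/2]$. Define $\omega_2$ by $\omega_2''=\omega$ and $\omega_2(0)=\omega_2'(0)=0$. Gauss's law gives $\nabla^2\omega_2(U)=\omega(U)|\nabla U|^2-4\pi(\int\omega)\sum_\alpha\delta(\D-\p_\alpha)$. Since $\omega_2(u)\le u^2\sup\omega$, we get the flux identity
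\begin{equation}
\int\omega(U)|\nabla U|^2g^2=4\pi S\int_0^\infty\omega(u)\,du+O(\mathcal R).
\label{flux}
\end{equation}
We now bound the three contributions to Eq.~(\ref{L1}).

(i) Kinetic energy. Let $U_k\le U$ be the sum of the terms of $U$ that involve molecule $k$, so that $|\nabla_kU|=|\nabla U_k|$. Since $|h'|$ is nonincreasing, $|\nabla_kF|^2\le h'(U_k)^2|\nabla U_k|^2$. We apply the flux identity to each $U_k$. Every pair occurs twice, and the errors add up to $O(\mathcal R)$ because $\sum_kU_k^2\le2U^2$. With $\int h'^2du=8s/21$, this gives
\begin{equation}
\frac s2\int\sum_k|\nabla_kF|^2g^2\le4\pi S\,\frac{8s^2}{21}+C\mathcal R .
\label{kin}
\end{equation}

(ii) Shielding core. Let $V_6\ge0$ be the first term of $V$. For each $\alpha$ we use $F\le h(1/|{\bf r}_\alpha|)$. The function $V_6(\x)h(1/|\x|)^2$ is at most $C(1+|\x|)^{-6}$, and its integral is
\[
4\pi\,\frac{4C_6}5\int_0^\infty u^2h(u)^2du=4\pi\,\frac{49sC_6}{150}.
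\]
It is integrated against $g(\p_\alpha+\x)^2$, which we replace by $g(\p_\alpha)^2$. With $L_\alpha=\Lambda+|\p_\alpha|$, the two differ by at most $C|\x|\Lambda^2/\lambda L_\alpha^2$ for $|\x|\le L_\alpha/2$. The remaining region contributes at most $CL_\alpha^{-3}$. The total error is thus at most $C\lambda t^2\sum_\alpha L_\alpha^{-2}\le C\mathcal R$, and
\begin{equation}
\int\sum_\alpha V_6({\bf r}_\alpha)F^2g^2\le4\pi S\,\frac{49sC_6}{150}+C\mathcal R .
\label{core}
\end{equation}

(iii) Dipolar energy. Let $I(u)=\int_0^uf^2\le u$. Since $F$ vanishes near the poles, two integrations by parts give
\begin{equation}
\int(-\nabla_\perp^2U)F^2g^2=\int(f^2)'(U)|\nabla_\perp U|^2g^2-\int I(U)\nabla_\perp^2g^2 .
\label{dip}
\end{equation}
The last term is $O(\lambda T)$. Set $\omega=-(h^2)'$, which is nonnegative and nonincreasing with $\int\omega=s$. If $u_0>0$ solves $h(u_0)=1$, then $(f^2)'=-\omega+\omega\,{\bf 1}_{u<u_0}$. By Eq.~(\ref{flux}), the second part contributes at most $4\pi S(s-1)+C\mathcal R$.

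The first part contributes $-\|g\nabla_\perp v\|^2$, where $v=\int_0^U\sqrt{\omega(u)}\,du\le CU$. The function $v$ is a concave function of $U$ and is constant near the poles, so $\sigma=-\nabla^2v\ge0$. Let $v_0$ be the decaying solution of $-\nabla^2v_0=g\sigma$. The multiplier $k_\perp^2/k^4$ has the kernel $\nabla_\perp^2r/8\pi=(1+\cos^2\theta)/8\pi r$. This is pointwise at least half the kernel $1/4\pi r$ of $1/k^2$. Because $g\sigma\ge0$, it follows that
\begin{equation}
\|\nabla_\perp v_0\|^2\ge\tfrac12\|\nabla v_0\|^2 .
\label{half}
\end{equation}
This is the step that makes the attraction independent of the configuration.

To return to $v$, note that $-\nabla^2(gv-v_0)=v\nabla^2g-2\nabla\cdot(v\nabla g)$. Hardy's inequality and Eq.~(\ref{err}) give
\[
\|\nabla(gv-v_0)\|\le2\big\||\D|\,v\nabla^2g\big\|+2\|v\nabla g\|\le C\sqrt{\mathcal R},
\]
and hence also $\|g\nabla v-\nabla v_0\|\le C\sqrt{\mathcal R}$. For fixed $s>1$, Eqs.~(\ref{half}) and (\ref{flux}) then yield
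\begin{equation}
\|g\nabla_\perp v\|^2\ge\frac1{2s}\|g\nabla v\|^2-C\mathcal R\ge2\pi S-C\mathcal R .
\end{equation}

Adding the three contributions, the left side of Eq.~(\ref{L1}) is at most
\[
4\pi S\Big[\frac{8s^2}{21}+\frac{49sC_6}{150}+(s-1)-\frac12\Big]+C(\lambda T+\mathcal R).
\]
For $C_6\le0.36$, the left side of Eq.~(\ref{cond}) is below $0.4986$. We can therefore fix $s>1$ such that the bracket is negative. \hfill$\square$

\textit{Proof of Lemma 2.} Here and in the proof of Lemma~4 we use the standard ground-state representation. If $\Psi$ is real, $H^{(0)}\Psi=E\Psi$, and $P$ is a bounded Lipschitz function, integration by parts gives
\begin{equation}
\langle P\Psi|H^{(0)}+W-E|P\Psi\rangle=\int\Psi^2\Big[\frac12\sum_k|\nabla_kP|^2+WP^2\Big].
\label{gsr}
\end{equation}
In both applications, $H^{(0)}$ describes noninteracting clusters and $W$ is the interaction between them.

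Set $\lambda=R$ and $\Lambda=tR$. We put each of $J$ clusters in an internal state that attains $E_k(R)$, which exists by compactness. Its center of mass is put in the Gaussian state $e^{-Q}$, with $Q$ as in Eq.~(\ref{g}). This is the ground state of a harmonic trap, with energy at most $3/R^2$. We include the trap in $H^{(0)}$, which can only raise the energy. The displacement $\D$ between two clusters then has the density $e^{-Q}/\mathcal V$, with $\mathcal V=\pi^{3/2}t^2R^3$. We multiply the product state by the Jastrow factor $P=\prod_{a<b}F_{ab}$, where $F_{ab}$ is Eq.~(\ref{F}) for clusters $a$ and $b$. The estimates follow the usual pattern for dilute gases~\cite{Dyson,Basti}, with clusters in place of particles. We write $\varrho=J/\mathcal V$.

For any pair of clusters, $|\p_\alpha|\le2R$. Thus $S\ge e^{-4}k^2$ and $T\le k^2/tR$. We fix $t$ large and then take $R_0$ so large that $t^5T\le t^4R^{-1/3}\le1$. By Lemma~1, the function $\mathcal E=\frac12\sum_i|\nabla_iF_{ab}|^2+W_{ab}F_{ab}^2$ obeys the first of the bounds
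\begin{equation}
\int\mathcal E\,e^{-Q}d\D\le-ck^2,\qquad\int|\mathcal E|\,e^{-Q}d\D\le Ck^2\ln R .
\label{pair}
\end{equation}
The second follows from Eq.~(\ref{kin}) and from $|V|\le C/r^3$ for $r\ge2/7$.

The factor $F_{ab}$ differs from one only on the set $\mathcal H=\{\D:U>u_0\}$. For any $\p$ and $b=1,2$, comparison with a ball gives $\int_{\mathcal H}|\D-\p|^{-b}d\D\le C|\mathcal H|^{1-b/3}$. For $b=1$ this implies $u_0|\mathcal H|\le Ck^2|\mathcal H|^{2/3}$. Using also $b=2$, we find
\begin{equation}
|\mathcal H|\le Ck^6,\qquad\int|\nabla_iF_{ab}|\,d\D\le Ck^3 .
\label{hole}
\end{equation}

Let $Z_l$ be the average of $\prod_{a<b\le l}F_{ab}^2$ in the product state, and let $\epsilon=C\varrho k^6$, which will be small. Equation~(\ref{hole}) and the inequalities $1-\sum(1-F^2)\le\prod F^2\le1$ give $(1-\epsilon)Z_{l-1}\le Z_l\le Z_{l-1}$. Now fix the coordinates of two clusters and average all other factors of $P^2$. By the same inequalities, the result lies between $Z_{J-2}-2\epsilon Z_{J-3}$ and $Z_{J-2}$, so it equals $Z_J[1+O(\epsilon)]$ uniformly. By Eq.~(\ref{pair}), the pair terms in Eq.~(\ref{gsr}) contribute at most $-c\varrho k^2+C\epsilon\varrho k^2\ln R$ to the normalized energy per cluster.

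The remaining terms are bounded by products $|\nabla_iF_{ab}||\nabla_iF_{ab'}|$, with $i$ in cluster $a$ and $b\ne b'$. Their weight is at most $Z_{J-3}/Z_J\le C$. By Eq.~(\ref{hole}), they contribute at most $C\varrho^2k^7$ per cluster. Altogether,
\[
\frac{E_{Jk}}J\le E_k(R)+\frac3{R^2}-c\varrho k^2+C\varrho^2k^8\ln R .
\]
We choose $J=\lfloor c'\mathcal V/(k^6\ln R)\rfloor$ with a small constant $c'$. Since $k^3\le R$, a large $R_0$ ensures that $3\le J\le R^3$ and that $3/R^2$ is negligible compared with $1/(k^4\ln R)$. \hfill$\square$

\textit{Proof of Lemma 3.} Since $\mu\le1$, we may assume that $n$ is large. A ground state in the center-of-mass frame is included by multiplying it with a wide wave packet. Write $\ell=\ell_n$ and fix $1\le d\le n^{1/8}$.

We first divide the molecules into well-separated blocks at a small cost in kinetic energy. The angle
\[
\vartheta(r)=\min\big\{\pi/2,\ (e^{2-r/d}-1/n)_+\big\}
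\]
equals $\pi/2$ for $r\le d$ and vanishes for $r\ge d\ell$. From $|\vartheta'|\le(\vartheta+1/n)/d$ and $\vartheta\le\frac\pi2\sin\vartheta$ we get
\begin{equation}
\vartheta'^2\le(5\sin^2\vartheta+2/n^2)/d^2 .
\label{angle}
\end{equation}
Go through all pairs $(i,j)$ in a fixed order. If $i$ and $j$ are already connected by earlier links, skip the pair. Otherwise \emph{test} it, by linking it with probability $\sin^2\vartheta(r_{ij})$. The connected components at the end are the blocks. For a history $o$ of this process, let $\chi_o$ be the product of $\sin\vartheta(r_{ij})$ over successful tests and $\cos\vartheta(r_{ij})$ over failed ones. These are Lipschitz functions with $\sum_o\chi_o^2=1$.

Each test replaces a function $\chi$ by $\chi\sin\vartheta$ and $\chi\cos\vartheta$, which increases the sum of the squared gradients by $2\chi^2\vartheta'^2$. At most $n-1$ tests succeed, because each success merges two components. The mean of $\sum_{\rm tests}\sin^2\vartheta$ is therefore at most $n-1$, and Eq.~(\ref{angle}) gives
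\[
\frac12\sum_o\sum_i|\nabla_i\chi_o|^2=\sum_o\chi_o^2\sum_{\text{tests in }o}\vartheta'(r_{ij})^2\le\frac{5n}{d^2}.
\]
The left side is the error term in the IMS localization formula~\cite{CFKS}. For our state $\Psi$, we conclude that
\begin{equation}
\sum_o\langle\chi_o\Psi|H_n|\chi_o\Psi\rangle\le E_n+1+5n/d^2 .
\label{ims}
\end{equation}

Where $\chi_o\ne0$, all links are shorter than $d\ell$. Molecules in different blocks have failed a test and are more than $d$ apart. Call a block small if it has at most $K=d^{2/5}$ molecules, and let $b_o$ be the number of small blocks. With $R=n^{1/4}$, their diameters are at most $Kd\ell\le R$, and $R\ge\max(R_0,K^3)$. We treat all other blocks together as one group of $n_*$ molecules, with $E_0=0$.

For a given molecule, select the nearest molecule of each small block that does not contain it. These points are more than $d$ from it and from each other, so the $l$th nearest is at a distance of at least $c\,d\,l^{1/3}$. Since $V\ge-1/r^3$, the total interaction between the groups is at least $-CnK\ell/d^3$. The normalized energy of $\chi_o\Psi$ is thus at least
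\[
E_{n_*}+\sum_{\text{small blocks}}E_k(R)-CnK\ell/d^3 ,
\]
where $k$ is the size of the block.

For each $k\le K$, collect the blocks of that size into sets of $J$, as given by Lemma~2. At most $KR^3\le n/K$ small blocks are left over. By Lemma~2 and subadditivity, the last expression is at least
\[
E_n+\frac{c}{K^4\ell}\Big(b_o-\frac nK\Big)-\frac{CnK\ell}{d^3}.
\]
Comparison with Eq.~(\ref{ims}) shows that the mean of $b_o$ is at most $n/K+C\ell^2nK^4/d^2\le C\ell^2nd^{-2/5}$. There are at most $n/K$ other blocks.

Let $\mathcal N(u)$ be the number of connected components when all molecules at distance at most $u$ are joined. Where $\chi_o\neq0$, $\mathcal N(d\ell)$ is at most the number of blocks. Hence
\begin{equation}
\langle\mathcal N(u)\rangle\le C\ell^3n\,u^{-2/5}\quad\text{for }0<u\le n^{1/8},
\label{comp}
\end{equation}
where the case $u<\ell$ follows from $\mathcal N\le n$.

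Finally, choose a maximal set of molecules with mutual distances above $\lambda/2$, and let $M$ be its size. Assigning every molecule to its nearest member gives $M$ cells of diameter at most $\lambda$, so $\sum_i1/N_i(\lambda)\le M$. In the metric $\min(r_{ij},\lambda)$, a minimal spanning tree has $\mathcal N(u)-1$ edges longer than $u$ for $u<\lambda$. Its length is therefore $\int_0^\lambda(\mathcal N-1)\,du$. A closed walk around the tree has twice this length and visits every molecule. If $M\ge2$, the walk has length at least $M\lambda/2$. In all cases,
\[
\sum_i\frac1{N_i(\lambda)}\le M\le\frac4\lambda\int_0^\lambda\mathcal N(u)\,du .
\]
Inserting Eq.~(\ref{comp}) proves the lemma. \hfill$\square$

\textit{Proof of Lemma 4.} Let $\D$ be the vector between the two centers of mass, so that the $\p_\alpha$ depend only on internal coordinates. Brackets denote an average over both internal ground states and over the $nn'$ pairs $\alpha$. Write $\mu=\mu_A+\mu_B$, $\ell=\ell_n$, $t=e^{\sqrt\ell}$ and $\eta=t^{-5}$, and define
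\[
T_\alpha(\lambda)=\sum_\beta\frac1{\lambda+|\p_\alpha-\p_\beta|},\qquad
\nu_\alpha(\lambda)=\#\{\beta:|\p_\alpha-\p_\beta|\le\lambda\},\qquad
\mathcal T(\lambda)=\big\langle\min\{\eta,T_\alpha(\lambda)\}\big\rangle .
\]
Both $\mathcal T$ and $\mu$ are nonincreasing. We will show that the absence of binding prevents $\mathcal T$ from decaying quickly, unless it is already comparable to $\mu$.

Fix $\lambda\ge1$ and $\Lambda=t\lambda$. We abbreviate $\tau_{\alpha\beta}=1/(\Lambda+|\p_\alpha-\p_\beta|)$ and $T_\alpha=T_\alpha(\Lambda)$. With the second weight in Eq.~(\ref{g}), we use the trial factor
\[
P=F\sqrt G,\qquad G=\sum_\alpha G_\alpha,\qquad G_\alpha=q_\alpha\,g({\bf r}_\alpha)^2,\qquad q_\alpha=(1+T_\alpha/\eta)^{-2}.
\]
It is bounded and Lipschitz, and $\int P^2d\D$ is uniformly bounded. Since $E_{n+n'}=E_n+E_{n'}$, the right side of Eq.~(\ref{gsr}) is nonnegative. We bound it from above, using $|\nabla_kP|^2\le sG|\nabla_kF|^2+C|\nabla_kG|^2/G$.

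(i) Terms proportional to $G$. The $q_\alpha$ do not depend on $\D$, so Lemma~1 applies to each $G_\alpha$ with the origin moved to $\p_\alpha$. We have $\sum_\beta g(\p_\beta-\p_\alpha)^2\ge c\,\nu_\alpha(\lambda)$ and $q_\alpha T_\alpha(1+t^5T_\alpha)\le\min(\eta,T_\alpha)$. These terms therefore contribute at most
\begin{equation}
nn'\big[-c\langle q_\alpha\nu_\alpha(\lambda)\rangle+C\lambda\mathcal T(\Lambda)\big].
\label{gain}
\end{equation}

(ii) The gradient of $G$. Write $\alpha\ni k$ if the pair $\alpha$ contains molecule $k$. Let $N_k=N_k(\lambda)$ be counted within the group of $k$, and set
\[
G^{(k)}=\sum_{\alpha\ni k}G_\alpha,\qquad\xi_{\alpha k}=\sum_{\beta\ni k}\frac{\tau_{\alpha\beta}}{\eta+T_\alpha}.
\]
The logarithmic derivatives of $g^2$ and $\tau_{\alpha\beta}$ are at most $1/\lambda$ and $1/\Lambda$, respectively. Hence
\[
|\nabla_kG|\le\frac3\lambda\Big(G^{(k)}+\sum_\alpha G_\alpha\xi_{\alpha k}\Big).
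\]
Replacing $k$ in a pair by one of its $N_k$ neighbors changes $g^2$ by at most a factor $e$, each $\tau_{\alpha\beta}$ by at most a factor 2, and $q_\alpha$ by at most a factor 4. Moreover, $\sum_kG^{(k)}=G$ and $\sum_k\xi_{\alpha k}\le1$ when $k$ runs over one group. It follows that $G^{(k)}\le4eG/N_k$ and $\xi_{\alpha k}\le2/N_k$. The Cauchy--Schwarz inequality now gives
\begin{equation}
\frac{|\nabla_kG|^2}G\le\frac C{\lambda^2N_k}\Big(G^{(k)}+\sum_\alpha G_\alpha\xi_{\alpha k}\Big).
\label{gradG}
\end{equation}

For the last term we use the nearest-point argument behind the weak maximum principle of potential theory~\cite{Landkof}. Fix $\beta$ and $u>0$. Among the pairs with $T_\alpha\le u$, if there are any, let $\alpha_0$ be the one with $\p_{\alpha_0}$ nearest to $\p_\beta$. All these pairs satisfy $|\p_\alpha-\p_{\alpha_0}|\le2|\p_\alpha-\p_\beta|$, so $\sum_{T_\alpha\le u}\tau_{\alpha\beta}\le2T_{\alpha_0}\le2u$. Consequently,
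\[
\sum_\alpha\frac{q_\alpha\tau_{\alpha\beta}}{\eta+T_\alpha}
=\int_0^\infty\frac{3\eta^2\,du}{(\eta+u)^4}\sum_{T_\alpha\le u}\tau_{\alpha\beta}
\le\int_0^\infty\frac{6\eta^2u\,du}{(\eta+u)^4}=1 .
\]
Thus $\sum_\alpha q_\alpha\xi_{\alpha k}$, like $\sum_{\alpha\ni k}q_\alpha$, is at most the number of pairs that contain $k$. This number is $n'$ for $k$ in $A$ and $n$ for $k$ in $B$. We integrate Eq.~(\ref{gradG}) using $\int G_\alpha d\D=Cq_\alpha t^2\lambda^3$, sum over $k$, and average. The result is at most $Cnn'\lambda t^2\mu(\lambda)$. Since its sum with Eq.~(\ref{gain}) is nonnegative,
\begin{equation}
\langle q_\alpha\nu_\alpha(\lambda)\rangle/\lambda\le C\big[\mathcal T(t\lambda)+t^2\mu(\lambda)\big].
\label{nobind}
\end{equation}

(iii) Iteration. If $T_\alpha\le\eta$, then $q_\alpha\ge1/4$. In every case, therefore, $\min(\eta,\nu_\alpha/\lambda)\le4q_\alpha\nu_\alpha/\lambda+\min(\eta,T_\alpha)$. So Eq.~(\ref{nobind}) also holds with $\langle\min\{\eta,\nu_\alpha(\lambda)/\lambda\}\rangle$ on the left, for every $\lambda\ge1$. A division into dyadic shells gives
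\[
T_\alpha(\lambda)\le2T_\alpha(t\lambda)+2\sum_{l=0}^{\lceil\log_2t\rceil}\frac{\nu_\alpha(2^l\lambda)}{2^l\lambda}.
\]
The function $\min(\eta,\cdot)$ is subadditive, and $\mathcal T$ and $\mu$ are nonincreasing. Hence
\[
\mathcal T(\lambda)\le C\sqrt\ell\,\big[\mathcal T(t\lambda)+t^2\mu(\lambda)\big].
\]
We iterate this $\lceil3\sqrt\ell\,\rceil$ times. The argument of $\mathcal T$ then exceeds $n^3$, where $\mathcal T\le nn'/n^3\le1/n\le\mu(\lambda)$. We conclude that
\begin{equation}
\mathcal T(\lambda)\le\exp\big(C\sqrt\ell\,\ln\ell\big)\,\mu(\lambda).
\label{upper}
\end{equation}

It remains to bound $\mathcal T$ from below. For $\alpha=(i,j)$, the neighbors of $i$ and $j$ form $N_iN_j$ pairs $\beta$ with $|\p_\beta-\p_\alpha|\le2\lambda$. Thus $T_\alpha(\lambda)\ge N_iN_j/3\lambda$. By Markov's inequality, $1/N_i+1/N_j\le2\mu(\lambda)$ with probability at least $1/2$, and in that event $N_iN_j\ge\mu(\lambda)^{-2}$. Therefore
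\[
\mathcal T(\lambda)\ge\frac12\min\Big\{e^{-5\sqrt\ell},\ \frac1{3\lambda\,\mu(\lambda)^2}\Big\}.
\]
Since $\lambda\ge1$, either value of the minimum, combined with Eq.~(\ref{upper}), gives Eq.~(\ref{L4}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Chomaz} L. Chomaz, I. Ferrier-Barbut, F. Ferlaino, B. Laburthe-Tolra, B. L. Lev, and T. Pfau, Rep. Prog. Phys. \textbf{86}, 026401 (2023).
\bibitem{Bigagli} N. Bigagli, W. Yuan, S. Zhang, B. Bulatovic, T. Karman, I. Stevenson, and S. Will, Nature \textbf{631}, 289 (2024).
\bibitem{Zhang} S. Zhang, W. Yuan, N. Bigagli, H. Kwak, T. Karman, I. Stevenson, and S. Will, arXiv:2507.15208.
\bibitem{Jung} J. Jung \textit{et al.}, arXiv:2608.31116.
\bibitem{Langen} T. Langen, J. Boronat, J. S\'anchez-Baena, R. Bomb\'in, T. Karman, and F. Mazzanti, Phys. Rev. Lett. \textbf{134}, 053001 (2025). Numerical values are quoted from arXiv:2407.09391 (July 2024).
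\bibitem{Jin} W.-J. Jin, F. Deng, S. Yi, and T. Shi, arXiv:2406.06412.
\bibitem{Ciardi} M. Ciardi, K. R. Pedersen, T. Langen, and T. Pohl, Phys. Rev. Lett. \textbf{135}, 153401 (2025).
\bibitem{Freitas} W. Freitas, P. Giannakeas, and J. M. Rost, arXiv:2609.05344.
\bibitem{Polterauer} C. J. Polterauer and R. E. Zillich, arXiv:2507.18986.
\bibitem{Seiringer} R. Seiringer, J. Spectr. Theory \textbf{2}, 321 (2012); arXiv:1204.0435.
\bibitem{Deng} F. Deng, X.-Y. Chen, X.-Y. Luo, W. Zhang, S. Yi, and T. Shi, Phys. Rev. Lett. \textbf{130}, 183001 (2023).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \textit{Schr\"odinger Operators} (Springer, 1987), Chap.~3.
\bibitem{Lahaye} For the shape dependence of dipolar energies, see T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Ruelle} D. Ruelle, \textit{Statistical Mechanics: Rigorous Results} (Benjamin, 1969), Sec.~3.2.
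\bibitem{Dyson} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955); F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
\bibitem{Basti} G. Basti, S. Cenatiempo, A. Olgiati, G. Pasqualetti, and B. Schlein, arXiv:2202.10270.
\bibitem{Landkof} N. S. Landkof, \textit{Foundations of Modern Potential Theory} (Springer, 1972), Chap.~I.
\end{thebibliography}

\end{document}
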